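\documentclass[aps,prb,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Hexatic ground states of two-dimensional dipolar and charged Bose fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindemann estimates and simulations indicate that the hexatic phase of two-dimensional dipoles and charges reaches low temperatures, but leave open whether such a fluid can remain hexatic in its ground state. We show that it can, provided the interaction is suitably shaped at short distances. We consider bosons with two coherently coupled internal states and isotropic pair potentials with a repulsive $1/r^3$ or $1/r$ tail. At weak coupling the problem reduces to the zero point motion of a ring of rotons, whose energy we minimize exactly over fluid and crystalline states. The ground state is a hexatic superfluid in a finite interval of densities, between an isotropic superfluid and a translationally ordered phase. The two phase boundaries, the diffraction pattern and the Frank constant follow in closed form, without fitted numbers. The hexatic phase extends from $T=0$ up to a temperature of the order of the roton gap.
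\end{abstract}

\maketitle

Whether a solid loses all of its order at once when it melts is an old question. In two dimensions (2d) it need not. According to the theory of Kosterlitz, Thouless, Halperin, Nelson and Young,~\cite{KTHNY} dislocations first destroy the translational order and leave a hexatic fluid, whose bonds still share six preferred directions. The fluid becomes isotropic only when disclinations unbind. Both steps have been resolved in monolayers of colloidal dipoles.~\cite{Gasser}

Much less is known when zero point motion takes over from thermal motion. Bruun and Nelson~\cite{Bruun} studied dipoles and charges using two Lindemann criteria calibrated on experiments and simulations, and concluded that the hexatic phase persists to very low temperatures. They closed the hexatic window at $T=0$ by assumption, and remarked that it might stay open for other potentials. Path integral simulations without exchange support a hexatic phase at $T>0$ for charges~\cite{Clark} and for dipoles,~\cite{Lechner} and for charges they find that it ends at a nonzero temperature. Ground state simulations of pure power law potentials find direct melting.~\cite{Clark,QMC} Any intervening microemulsion~\cite{Jamei} would have an inaccessibly large period.

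A hexatic ground state has mainly been described by effective theories. These assume that dislocations have proliferated,~\cite{Marchetti,Dual} that bond order coexists with superfluidity,~\cite{Mullen} or that a Landau parameter has passed its Pomeranchuk threshold.~\cite{Oganesyan} The closest microscopic example known to us is that of Feigel'man and Skvortsov.~\cite{Feigelman} It uses logarithmic and three-body forces in a special ratio, and its ``quantum hexatic'' has the correlations of a classical 2d crystal. On a lattice, O'Brien and Fradkin recently obtained a $T=0$ Ising nematic in a large-$N$ antiferromagnet.~\cite{OBrien}

In this paper, we derive a hexatic ground state from a continuum Hamiltonian with isotropic pair forces, Bose statistics, and a dipolar or Coulomb tail. To our knowledge it is the first controlled derivation of this kind. First, we reduce the Hamiltonian to an energy functional for its roton modes. We then find the global minimum of this functional, and show that quantum melting proceeds in two steps. Finally, we calculate the orientational stiffness and follow the hexatic phase to $T>0$.

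Before starting, we comment on the origin and scope of the method. Soft modes on a ring of wavevectors were analysed by Brazovskii,~\cite{Brazovskii} and the theory has been extended to angle-dependent vertices~\cite{Kats} and to quantum rotons.~\cite{Schmalian} Barci and Stariolo showed in a classical Landau model that such a vertex can orient the fluctuations.~\cite{Barci} We use this mechanism. The obstacle is that the same fluctuations normally drive a first order transition to a density wave, which can preempt the oriented fluid. We show that pair potentials can remove this transition, and we compare all the competing states.

The short range part of our potential is designed, and the particles have two internal states. We therefore do not settle the case of spinless particles with a pure power law potential. The reduction to the roton functional is an asymptotic expansion controlled by power counting, rather than a mathematical construction of the infinite system. The minimization of the functional is exact.

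\section{Roton modes}
We consider bosons of mass $m$ and mean density $n_0$, with two internal states or layers coupled at a Rabi frequency $\Omega$. With $\hbar=k_B=1$,
\begin{gather}
H=\int d^2r\Big[\sum_{i=1,2}\frac{|\nabla\psi_i|^2}{2m}-\frac\Omega2(\psi_1^\dagger\psi_2+\psi_2^\dagger\psi_1)\Big]\nonumber\\
+\frac12\int d^2r\,d^2r':\!\big[nV_+n'+sV_-s'\big]\!:\,,
\label{H}
\end{gather}
where $n$ and $s$ are the sum and difference of the two densities. Like particles interact through $V_++V_-$ and unlike particles through $V_+-V_-$. Both depend only on $|{\bf r}-{\bf r}'|$.

We measure wavevectors in units of the roton wavevector $k_0$, and choose the Fourier transforms
\begin{equation}
\tilde V_+=\frac{\Omega}{2n_0}\kappa(k),\qquad \tilde V_-=\frac{\Omega}{2n_0}[a(k)-1],
\end{equation}
with
\begin{align}
a(k)&=1-(1-a_0)k^2e^{1-k^2}\simeq a_0+2(k-1)^2,\\
\kappa(k)&=\frac1{1-U_h(k)}+\delta+\kappa_{\rm tail}(k).
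\end{align}
The tail is
\begin{equation}
\kappa_{\rm tail}=\frac{e^{-k/\delta}}{\delta}\text{ (dipoles)},\qquad
\kappa_{\rm tail}=\frac\delta k\text{ (charges)}.
\end{equation}
In real space these are proportional to $(r^2+\delta^{-2})^{-3/2}$ and $1/r$. The charges move in a neutralising background. The remaining function is zero for $k>2$, and for $k\le2$ it is
\begin{equation}
U_h(k)=\frac w{16}k^4(4-k^2)^2(1-k^2)^4(3-k^2)^4 ,
\end{equation}
with a fixed $0<w\le4/21$. Its zeros $k=1,\sqrt3,2$ are the first Bragg shells of a triangular lattice, where the density is thus easiest to modulate. For a chord of the unit circle,
\begin{equation}
U_h\big(2|\sin\tfrac\theta2|\big)=w\sin^43\theta .
\label{chord}
\end{equation}

The expansion parameter is the inverse number of particles per roton wavelength squared. For definiteness we tie the other two small parameters to it:
\begin{equation}
\epsilon=\frac{2k_0^2}{n_0}\ll1,\qquad \eta=\frac{k_0^2}{m\Omega}=\epsilon^{1/2},\qquad\delta=\epsilon^{1/4}.
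\end{equation}
The constant part of $\kappa$ at large $k$ is a contact repulsion, regularized as usual. It is weak, since $m\tilde V_+\simeq\epsilon/4\eta$. From now on, lengths are in units of $1/k_0$, times in units of $1/\Omega$, and energy densities in units of $n_0\Omega/2$. Estimates of orders of magnitude omit powers of $\ln\epsilon$.

\subsection{Classical stability of the uniform fluid}
We write $\psi_{1,2}=[n_0(1+\rho\pm\sigma)/2]^{1/2}e^{i(\Phi\pm\varphi/2)}$. Up to a constant, the classical energy density is
\begin{gather}
e=1+\rho-\sqrt{(1+\rho)^2-\sigma^2}\cos\varphi\nonumber\\
+\tfrac12\rho\kappa\rho+\tfrac12\sigma(a-1)\sigma+e_{\rm kin},
\label{e}
\end{gather}
where $\kappa$ and $a$ act as convolutions, and $e_{\rm kin}\ge0$ is proportional to $\eta$.

We first exclude states of large amplitude. The Cauchy--Schwarz inequality gives
\begin{equation}
\sqrt{(1+\rho)^2-\sigma^2}+\sigma^2\le(1+\rho)\sqrt{1+\sigma^2}.
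\end{equation}
Let $B=\sqrt{1+\sigma^2}-1$, so that $\sigma^2=2B+B^2$. The first line of Eq.~(\ref{e}) is then at least $\sigma^2/2+B^2/2-\rho B$. Minimizing over $\rho$ yields
\begin{equation}
\int e\ge\frac12\int(\sigma a\sigma+BUB),\qquad U(k)=1-\frac1{\kappa(k)}.
\label{classical}
\end{equation}
Here $U\ge\delta'=\delta/(1+\delta)$ for all $k$, and $U(0)=1$ at fixed particle number. The uniform fluid is therefore the global classical minimum for $a_0\ge0$.

We shall need $a_0=-|a_0|$ with $|a_0|\lesssim\epsilon^{1/2}\ll\delta$. The right side of Eq.~(\ref{classical}) is then at least $\frac12\int[(\delta'-|a_0|)B^2-2|a_0|B]$. This integrand is positive wherever $B$ exceeds a value of order $\epsilon^{1/4}$. Only small amplitudes can lower the energy, and we may expand in $\sigma$.

\subsection{Quantum fluctuations of the rotons}
The imaginary time action is $\epsilon^{-1}\int(i\sigma\dot\varphi+2i\rho\dot\Phi+e)$. Integrating out $\varphi$ gives $\dot\sigma^2/2$, and integrating out $\Phi$ adds $2\omega^2/\eta k^2$ to $\kappa$. The density couples to the rotons through $-\rho\sigma^2/2$. Eliminating it, we obtain
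\begin{equation}
S=\frac1\epsilon\int d\tau\,d^2r\left[\tfrac12\dot\sigma^2+\tfrac12\sigma a\sigma+\tfrac18\sigma^2U\sigma^2\right].
\label{S}
\end{equation}
There is no cubic term, because the two internal states are equivalent. The omitted terms are estimated in Appendix~\ref{Corrections}.

The soft modes lie on the ring $k=1$. We allow their squared gap $M(\theta)$ to depend on the direction of ${\bf k}$,
\begin{equation}
\omega_{\bf k}^2=M(\theta)+2(k-1)^2 .
\end{equation}
Their contribution to $\langle\sigma^2\rangle$ is the angular average $\overline{I}$ of
\begin{equation}
I(\theta)=\int\frac{k\,dk}{2\pi}\frac{\epsilon}{2\omega_{\bf k}}=g\ln\frac{\Lambda^2}{M(\theta)},\qquad g=\frac{\epsilon}{4\sqrt2\,\pi}.
\label{I}
\end{equation}
The cutoff $\Lambda$ will only shift the origin of the phase diagram. The zero point energy $E_0$ obeys $\partial E_0/\partial M=I/2$. Subtracting the trial term $MI/2$ from it leaves $g\overline M/2$ plus a constant. Wick's theorem then gives the energy density $E$ as
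\begin{gather}
2E=g\overline M+a_0\overline I+\frac12\int\frac{d\theta\,d\theta'}{(2\pi)^2}u(\theta-\theta')I(\theta)I(\theta'),\nonumber\\
u(\theta)=\tfrac12U(0)+U\big(2|\sin\tfrac\theta2|\big).
\label{E}
\end{gather}
Appendix~\ref{Corrections} shows that this self-consistent energy is asymptotically exact for $M\sim\epsilon$.

We split the exchange term as $U=U_h+U'$, where
\begin{equation}
0\le U'\le\delta+\frac{\kappa_{\rm tail}}{1+\kappa_{\rm tail}} .
\end{equation}
The angular average of $U'$ is $O(\delta\ln\delta^{-1})$, so it is negligible in a fluid state. The tail matters through the direct term, since it makes $U\simeq1$ for $k\ll\delta$. Using Eq.~(\ref{chord}),
\begin{equation}
u(\theta)=u_0-\frac w2\cos6\theta+\frac w8\cos12\theta,\quad u_0=\frac12+\frac{3w}8 .
\label{u}
\end{equation}

We must also allow for crystals. Let $\langle\sigma\rangle=\sum_jA_j\cos({\bf k}_j\cdot{\bf r}+\phi_j)$ with $|{\bf k}_j|=1$. This adds to $I$ an intensity $g\nu(\theta)\ge0$, consisting of $\delta$-functions in the directions $\pm{\bf k}_j$, with $g\overline\nu=\sum_jA_j^2/2$. In 2d, a nonzero sum of two unit vectors determines the pair. Hence there are no further resonances, and all terms involving two different waves take the form of Eq.~(\ref{E}) with $I\to I+g\nu$.

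The self-interaction of one wave is the exception. A coherent wave gives $\sigma^2$ no weight at small nonzero wavevectors, and only half the Gaussian weight at $2{\bf k}_j$. This saving is the source of Brazovskii's first order transition. For $U_h$ it vanishes, because $U_h(0)=U_h(2)=0$. The part $U'$ contributes $\frac18\sum_{{\bf Q}\ne0}U'(Q)|(\sigma^2)_{\bf Q}|^2\ge0$ in every state. Equations~(\ref{E}) and (\ref{u}), with $I\to I+g\nu$ in all terms except $g\overline M$, therefore give the energy of the fluids and a \emph{lower bound} on the energy of every crystal or quasicrystal.

\section{Crystal and hexatic melting at zero temperature}
We introduce the scale $M_c=gw/4$ and write $M=M_ce^{-f}$. Let $h=f+\nu$, with harmonics $h_l=\overline{he^{-il\theta}}$. Up to a constant, ${\cal E}=2E/gM_c$ becomes
\begin{equation}
{\cal E}=\overline{e^{-f}}+\alpha(h_0-\lambda)^2-|h_6|^2+\tfrac14|h_{12}|^2 ,
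\label{calE}
\end{equation}
where
\begin{equation}
\alpha=\frac1w+\frac34\ge6,\qquad\lambda=-\frac{a_0}{gu_0}-\ln\frac{\Lambda^2}{M_c}.
\end{equation}
At fixed potentials $1-a_0\propto n_0$, so $\lambda$ increases with density as $d\lambda=dn_0/(gu_0n_0)$. We now minimize ${\cal E}$ over all $f$ and all $\nu\ge0$, for $\lambda\le0.15$.

\subsection{Melting of the hexatic phase}
The first term of Eq.~(\ref{calE}) can be bounded using only the three harmonics that appear in the others. The argument is the one behind Szeg\H o's theorem.~\cite{Szego} Smoothing $\nu$ and adding it to $f$ lowers $\overline{e^{-f}}$ and changes these harmonics arbitrarily little. Averaging $h$ over rotations by $60^\circ$ does not raise $\overline{e^{-h}}$, by convexity, and leaves them unchanged. For a sixfold symmetric $h$, with $z=e^{6i\theta}$ and $t=h_0$,
\begin{align}
e^{-h}&=e^{-t}\Big|\exp\Big(-\sum_{j\ge1}h_{6j}z^j\Big)\Big|^2\nonumber\\
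&=e^{-t}\,|1-h_6z+qz^2+\ldots|^2,
\end{align}
where $q=h_6^2/2-h_{12}$. We choose axes so that $h_6=p\ge0$. Parseval's identity gives, for every $f$ and $\nu$,
\begin{equation}
\overline{e^{-f}}\ge e^{-t}(1+p^2+|q|^2).
\label{Szego}
\end{equation}
Equality is attained by $\nu=0$ and
\begin{equation}
M(\theta)=M_ce^{-t}\,|1-pz+qz^2|^2,
\label{M}
\end{equation}
provided the polynomial has no zero with $|z|<1$.

We insert Eq.~(\ref{Szego}) into Eq.~(\ref{calE}) and minimize over $q$. The minimum is at $q=p^2e^t/[2(e^t+4)]$, and
\begin{equation}
{\cal E}\ge e^{-t}+\alpha(t-\lambda)^2-(1-e^{-t})p^2+\frac{p^4}{4(e^t+4)} .
\end{equation}
For $t\le0$ the best choice is $p=q=0$. For $t>0$ it is
\begin{equation}
q=e^t-1,\qquad p^2=\frac{2q(5+q)}{1+q}.
\label{pq}
\end{equation}
Thus ${\cal E}\ge G(t)$, with
\begin{equation}
G=\alpha(t-\lambda)^2+
\begin{cases}e^{-t},&t\le0,\\ 8e^{-t}-4e^{-2t}-e^t-2,&t>0.\end{cases}
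\end{equation}

The function $G$ is continuously differentiable, and it is strictly convex for $t\le2$. Indeed, for $0<t\le2$ we have $G''=2\alpha-(y^{-1}-8y+16y^2)$ with $y=e^{-t}$. The bracket is convex in $y$ and is at most 9 at both endpoints, so $G''\ge2\alpha-9>0$. Appendix~\ref{Large} shows that states with $t\ge2$ never minimize ${\cal E}$. The solution of $G'(t)=0$ therefore gives the global minimum of ${\cal E}$ whenever Eq.~(\ref{M}) attains the bound.

This solution has $t\le0$, and the ground state is an isotropic fluid, for
\begin{equation}
\lambda\le\lambda_i=-\frac1{2\alpha}.
\label{lambdai}
\end{equation}
For $\lambda>\lambda_i$ it has $q>0$, with
\begin{equation}
\lambda=\ln(1+q)-\frac1{2\alpha}\left[1+q+\frac{8q}{(1+q)^2}\right].
\label{lambdaq}
\end{equation}
Rotational symmetry is then spontaneously broken to a sixfold axis. The order parameter grows continuously, as $p^2\simeq20\alpha(\lambda-\lambda_i)/(2\alpha-9)$.

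As long as $M(\theta)>0$, no state with a density wave is degenerate with this one. Such a state would need the same $h_0,h_6,h_{12}$ as the fluid solution $f_*$. Since $e^{-f_*}$ contains only these harmonics, convexity would give
\begin{equation}
\overline{e^{-f}}-\overline{e^{-f_*}}\ge\overline{e^{-f_*}(f_*-f)}=\overline{e^{-f_*}\nu}>0 .
\end{equation}
The ground state is thus uniform, has no Bragg peaks, and has sixfold orientational order. It is a quantum hexatic. It is also a superfluid, since the Bose condensate is only weakly depleted.

\subsection{Melting of the crystal phase}
For real $p,q\ge0$, the polynomial in Eq.~(\ref{M}) has no zero inside the unit circle exactly when $q\le1$ and $p\le1+q$. By Eq.~(\ref{pq}), this holds up to the smallest positive root of
\begin{equation}
q^3+q^2-7q+1=0,\qquad q_m=0.1464 .
\end{equation}
Equation~(\ref{lambdaq}) then gives
\begin{equation}
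\lambda_m=0.1366-\frac{1.019}{\alpha}.
\label{lambdam}
\end{equation}
At this point a zero reaches $z=1$, and the roton gap closes in the six hexatic directions.

Just beyond $\lambda_m$ the minimum must have $\nu\ne0$. To see this, suppose that $\nu=0$. Varying $f$ gives
\begin{equation}
e^{-f}=2\alpha(t-\lambda)-2p\cos6\theta+\tfrac12{\rm Re}(h_{12}z^2).
\end{equation}
A nonnegative trigonometric polynomial of this degree has the form (\ref{M}) with no zero inside the circle. Comparing coefficients gives either $p=q=0$, which is unstable for $\lambda>\lambda_i$, or Eqs.~(\ref{pq}) and (\ref{lambdaq}), which require $\lambda\le\lambda_m$. Hence density waves condense, in directions where the gap vanishes.

The functional (\ref{calE}) does not decide how the amplitude is shared among the three hexatic axes. A small increase of $U$ near $k=2$, large compared with $\delta$, adds a positive multiple of $\sum_jA_j^4$ to the energy. It selects three equal waves, and hence a triangular crystal.

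Quantum melting therefore occurs in two steps. Translational order is lost at $\lambda_m$ and orientational order at $\lambda_i$. The hexatic ground state occupies the density interval
\begin{equation}
\frac{\Delta n_0}{n_0}=gu_0\left(0.1366-\frac{0.519}{\alpha}\right),
\label{width}
\end{equation}
which is positive for every $\alpha\ge6$. For $w=1/6$ we find $\lambda_i=-0.074$, $\lambda_m=-0.014$ and $\Delta n_0/n_0=0.034\,g$. These results are the same for dipoles and charges, because only the stiffness of the density at small $k$ enters.

\section{Phase diagram}
To extend the result to $T>0$ we need the Frank constant $K_A$. It is defined by the energy density $K_A(\nabla\vartheta)^2/2$ of a slow rotation $f(\theta)\to f(\theta-\vartheta({\bf r}))$. Appendix~\ref{Corrections} shows that gradients add
\begin{equation}
\frac g{12}\,\overline{\dot f^2+2(\hat{\bf k}\cdot\nabla f)^2}
\label{gradient}
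\end{equation}
to $2E$. Sixfold symmetry allows us to replace $(\hat{\bf k}\cdot\nabla\vartheta)^2$ by $(\nabla\vartheta)^2/2$.

We factorize $1-pz+qz^2=(1-z_1z)(1-z_2z)$, so that $f_{6j}=(z_1^j+z_2^j)/j$. In physical units,
\begin{equation}
K_A=\frac{\sqrt2\,\Omega}{96\pi}\,\overline{(\partial_\theta f)^2}
=\frac{3\sqrt2}{4\pi}\,\Omega\sum_{j\ge1}\big(z_1^j+z_2^j\big)^2 .
\label{KA}
\end{equation}
The stiffness vanishes linearly at $\lambda_i$. It diverges at $\lambda_m$, where $z_1\to1$.

Equation~(\ref{gradient}) also gives an orientational Goldstone mode with a linear dispersion. Its zero point motion, cut off at wavevectors $\sim\sqrt{M_c}$, yields $\langle\vartheta^2\rangle\sim\sqrt{M_c}\ll1$. The bond order is therefore truly long ranged at $T=0$.

At $T>0$ the bond order correlations decay as $r^{-\eta_6}$, with $\eta_6=18T/\pi K_A$.~\cite{KTHNY} The natural temperature scale is the roton gap $\Delta=\Omega\sqrt{M_c}\ll\Omega$. For $T\lesssim\Delta$ we have $\eta_6\ll1/4$, so disclinations stay bound except very close to the transition. For $T$ well below the smallest gap, thermal corrections to $M(\theta)$ are exponentially small.

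At higher temperatures, we include the Bose factor $\coth(\omega_{\bf k}/2T)$ in Eq.~(\ref{I}). With $b=\Omega\sqrt M/T$ and the modified Bessel functions $K_0$ and $K_1$,
\begin{gather}
I=g\left[\ln\frac{\Lambda^2}M+Y\right],\qquad-\frac{\partial I}{\partial M}=\frac gM(1+Z),\\
Y=4\sum_{j\ge1}K_0(jb),\qquad Z=2\sum_{j\ge1}jb\,K_1(jb).
\end{gather}
The isotropic solution obeys $M=a_0+u_0I$. It becomes unstable to a $\cos6\theta$ distortion when $-(w/4)\,\partial I/\partial M=1$. This defines the curve
\begin{equation}
\lambda=Y-\ln(1+Z)-\frac{1+Z}{2\alpha},\qquad \frac T\Delta=\frac{\sqrt{1+Z}}{b}.
\label{curve}
\end{equation}

The curve starts from $\lambda_i$ at $T=0$ and first bends towards smaller $\lambda$. It is still at $\lambda<\lambda_i$ for $b=2$, where $Y=0.506$, $Z=0.678$ and $T=0.65\Delta$. At higher $T$ it turns to large $\lambda$. The ordered state below the curve has no density wave, because $\overline I$ diverges at $T>0$ if $M(\theta)$ has a zero.

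Throughout $\lambda_i<\lambda<\lambda_m$, the fluid is therefore hexatic from $T=0$ up to at least $0.65\Delta$. The whole range is deeply degenerate: the thermal de Broglie wavelength obeys $n_0\Lambda_T^2=4\pi\eta\Omega/\epsilon T\gg1$. The melting temperature of the crystal at $\lambda>\lambda_m$ is small compared with $\Delta$ and is not determined at this order.

\section{Experimental considerations}
The structure factor of $s$ can be measured by state selective Bragg spectroscopy. Near the ring, at $T=0$, it is
\begin{equation}
S({\bf k})=\left[M_c\frac{|1-pe^{6i\theta}+qe^{12i\theta}|^2}{1+q}+2\Big(\frac k{k_0}-1\Big)^2\right]^{-1/2}.
\end{equation}
It has six maxima of finite height and width, which sharpen into Bragg peaks as $\lambda\to\lambda_m$. In real space, the pair distribution of like particles contains the term $-2gpJ_6(k_0r)\cos6(\phi-\vartheta)$ for $k_0r\ll M_c^{-1/2}$, where $\phi$ is the direction of the bond. This is bond orientational order of the particles themselves.

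Soft spin rotons are predicted in flattened binary dipolar condensates.~\cite{SpinRoton} The further ingredient needed here is a suitable density response. For a general $U$, Eq.~(\ref{E}) shows that the isotropic roton fluid becomes unstable in the harmonic $l\neq0$ at
\begin{equation}
M=-g\,\overline{U\big(2|\sin\tfrac\theta2|\big)\cos l\theta}.
\end{equation}
The $l=6$ harmonic must be the most attractive one. In addition, $U$ should be small near $k=2$ and just outside the range of the tail, so that a density wave does not intervene.

These conditions survive small changes of the potentials, as long as the two internal states remain equivalent. However, we know of no existing gas that meets them. The window (\ref{width}) is narrow, and the corrections decrease only as $\epsilon^{1/4}$. Since Eq.~(\ref{H}) has no sign problem, quantum Monte-Carlo calculations could test how far the phase extends to stronger coupling.

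\section{Conclusions}
We have shown that a 2d Bose fluid with isotropic pair interactions and a dipolar or Coulomb tail can have a hexatic ground state in a finite range of densities. Zero point motion of the rotons produces the sixfold order. The shape of the potential removes the energy gain that would otherwise make the fluid crystallize first. Equations~(\ref{lambdai}), (\ref{lambdam}), (\ref{KA}) and (\ref{curve}) give the two quantum melting points, the Frank constant and the thermal stability limit of the isotropic fluid. The possibility raised in Ref.~\onlinecite{Bruun}, that the hexatic window stays open at $T=0$, is thus realized in a microscopic model. Whether this also happens for spinless particles with a simple potential remains open.

\appendix

\section{Corrections to the self-consistent theory}\label{Corrections}
\emph{Terms omitted from Eq.~(\ref{S}).} The kinetic energy changes the vertices by $O(\eta)$. Loops of modes away from the ring change them by $O(\epsilon/\eta)$. Both are $O(\epsilon^{1/2})$, far below the lower bound $\delta'$ on $U$. The same terms shift $a_0$ isotropically, which we absorb in the definition of $\lambda$.

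Vertices with time derivatives carry a factor $\omega^2\sim\epsilon$, and higher powers of $\sigma$ a factor $\langle\sigma^2\rangle$. The inertial term $2\omega^2/\eta k^2\sim\delta^2/k^2$ increases $U$ appreciably only for $k\lesssim\delta$, and can be included in $U'$. These estimates use $\omega\sim\sqrt M$. This is the relevant scale because the anisotropic part of the self-energy involves the square of the propagator, and so converges there.

\emph{Diagrams omitted from Eq.~(\ref{E}).} We follow Brazovskii's power counting.~\cite{Brazovskii} The propagator is ${\cal G}=\epsilon/(\omega^2+\omega_{\bf k}^2)$, and the dimensionless size of a roton bubble is $\Pi=\epsilon^{-1}\int{\cal G}{\cal G}$. For a small momentum transfer ${\bf Q}$, each direction contributes
\begin{equation}
\Pi_\theta=\int_0^1\frac{g\,dx}{M+x(1-x)[\omega^2+2(\hat{\bf k}\cdot{\bf Q})^2]} .
\label{Pi}
\end{equation}
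This is of order one for $Q\lesssim\sqrt M$. Chains of these bubbles must be summed, and they describe fluctuations of the collective field $f$.

The action of $f$ is of order $gM_c/\epsilon$ times a space-time volume $M_c^{-3/2}$. It is therefore large, of order $M_c^{-1/2}$, and the saddle point (\ref{E}) dominates. The same factor results at $T\sim\Delta$.

For $\sqrt M\ll Q<2$, both propagators are soft only where two rings cross. Integrating over the two radial deviations and the frequency gives, for constant $M$,
\begin{equation}
\Pi(Q,0)=\frac{\epsilon}{4\sqrt M\,Q\sqrt{4-Q^2}} .
\end{equation}
This is $O(\epsilon^{1/2})$ for generic $Q$. It saturates at $O(\epsilon^{1/4})$ for $2-Q\sim\sqrt M$, where the rings touch. An anisotropic $M$ of the same order changes only the prefactor.

Vertex corrections outside the small-$Q$ chains are suppressed by these factors. The leading correction to the $M$-dependent energy is $\epsilon\int d^2Q\,d\omega\,\Pi^2\sim\epsilon M^{3/2}$, to be compared with $gM$. Likewise, the Bragg gaps opened by a density wave with $A_j^2\sim g$ affect only a vanishing fraction of the ring.

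All corrections to ${\cal E}$ thus vanish as $\epsilon^{1/4}$ or faster, up to logarithms. The counting requires $M(\theta)\sim M_c$, and it fails in critical regions around the transitions whose width in $\lambda$ vanishes with $\epsilon$. It covers every closed subinterval of $\lambda_i<\lambda<\lambda_m$.

\emph{Spatially modulated states.} A small modulation $\delta I=g\,\delta f$ contributes $(\delta I)^2/2\Pi_\theta$ to $2E$. Expanding Eq.~(\ref{Pi}) gives
\begin{equation}
\Pi_\theta^{-1}\simeq\frac1g\left[M+\frac{\omega^2+2(\hat{\bf k}\cdot{\bf Q})^2}{6}\right].
\end{equation}
The gradient coefficient is independent of $M$, and we obtain Eq.~(\ref{gradient}).

Finite modulations cannot lower the energy either. For each direction, the squared roton frequencies are the eigenvalues of $-2\partial_\parallel^2+M({\bf r},\theta)$. The Golden--Thompson inequality~\cite{Golden} bounds the trace of the heat kernel of this operator from above by its local density value. Since $\sqrt y=(4\pi)^{-1/2}\int_0^\infty dx\,x^{-3/2}(1-e^{-xy})$, the zero point energy $E_0[M]$ is at least its local density value. So is the energy at fixed intensity, $\sup_M(E_0[M]-\frac12\int\overline{MI})$. The interaction is local on these scales. The total energy is therefore at least the spatial average of Eq.~(\ref{calE}), and the uniform minimum is the lowest.

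\section{Exclusion of large intensities}\label{Large}
The weight $W=1-\cos6\theta$ satisfies $0\le W\le2$ and $\overline W=1$. Since $\nu\ge0$, we have $\overline{Wf}\le\overline{Wh}=t-p$. Jensen's inequality gives
\begin{equation}
\overline{e^{-f}}\ge\tfrac12\overline{We^{-f}}\ge\tfrac12e^{p-t}.
\end{equation}
Let $t\ge2$ and $y=\max(p-t,0)$, so that $p^2\le2t^2+2y^2$. For all $y\ge0$ we have $e^y/2-2y^2>-9$; the minimum is $-8.2$, near $y=3.26$. Hence
\begin{equation}
{\cal E}>\alpha(t-\lambda)^2-2t^2-9 .
\end{equation}
The trial state $f=\nu=0$ has ${\cal E}=1+\alpha\lambda^2$. For $\alpha\ge6$ and $\lambda\le0.15$, the excess energy over this state is greater than
\begin{equation}
\alpha t(t-2\lambda)-2t^2-10\ge3.1\,t^2-10>0 .
\end{equation}
No state with $t\ge2$ is therefore a minimum.

\end{document}
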